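\documentclass[aps,prd,notitlepage,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\keV}{\,\mathrm{keV}}

\begin{document}

\title{Gravitational footprints of keV majoron dark matter in the high-scale seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal renormalizable majoron seesaw can provide keV majoron dark matter together with a strongly supercooled electroweak First Order Phase Transition (FOPT), whose Gravitational Waves (GWs) reach the sensitivity of LISA. This answers a question left open by Addazi {\it et al.} Lepton number is broken near $10^{10}$~GeV, while the radial partner of the majoron has a mass of 6~GeV and a Higgs mixing of 0.07. Its cubic self-coupling is set by the seesaw scale and does not decouple. As a result the effective Higgs quartic coupling is negative in the symmetric phase and positive in our vacuum. From the one-loop thermal potential we derive analytic bounds on the two-field bounce. They give a nucleation temperature between 3 and 23~GeV, a strength $\alpha>2.3$ and an inverse duration $\beta/H<600$. Decays of the same scalar produce the observed abundance of majorons, which live for $2\times10^{22}$~s. The invisible Higgs branching ratio into majorons is below $10^{-15}$. The scenario requires finely tuned scalar masses and a metastable, very long-lived vacuum.
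\end{abstract}

\maketitle

\section{Introduction}

The origin of neutrino mass and the nature of dark matter are two of the clearest gaps in the Standard Model (SM). They may have a common explanation if the seesaw mechanism~\cite{seesaw} results from the spontaneous breaking of lepton number~\cite{majoron}. In the type-I scheme one adds three singlet neutrinos $\nu^c$ and a complex singlet $\sigma$,
\begin{equation}
\mathcal L_{\rm Yuk}=Y_\nu\bar L\Phi\nu^c+\tfrac12Y_\sigma\,\sigma\nu^c\nu^c+{\rm h.c.},
\label{yuk}
\end{equation}
where $\Phi$ is the Higgs doublet. The vacuum expectation value (vev) $\langle\sigma\rangle=v_\sigma/\sqrt2$ generates the heavy neutrino masses $M_i$. In the inverse seesaw~\cite{inverse} it generates the Majorana mass $\mu$ that accompanies a Dirac mass $M$. In both schemes the phase of $\sigma$ is the majoron $J$, a well known dark matter candidate if its mass lies in the keV range~\cite{keV}.

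Addazi {\it et al.}~\cite{source} proposed to test these schemes through the GWs of an electroweak (EW) FOPT. Their observable signals relied on a sizable Higgs portal. The LHC limit on invisible Higgs decays then forced the majoron to be heavier than half the Higgs mass. They also found no FOPT for a high seesaw scale. They left open whether keV majoron dark matter can coexist with a strong EW FOPT and an observable signal.

There is a second obstacle besides the LHC. The majoron decays with the width
\begin{equation}
\Gamma(J\to\nu\nu)=\frac{m_J}{16\pi v_\sigma^2}\sum_im_{\nu_i}^2\,.
\label{width}
\end{equation}
Dark matter must live longer than about 250~Gyr~\cite{lifetime}. For $\sum m_{\nu_i}^2\geq2.6\times10^{-3}\,{\rm eV}^2$ this requires $v_\sigma\gtrsim2.5\times10^7\GeV\,(m_J/{\rm keV})^{1/2}$, so the lepton number scale must lie far above the EW scale.

The closest later work, Ref.~\cite{dim6}, obtains GWs with a light majoron by adding dimension-six operators. It keeps $v_\sigma$ near the TeV scale, where a keV majoron lives for only $10^{10}$~s. Other proposals enlarge the scalar or gauge sector~\cite{extended}. Recent studies of majoron dark matter~\cite{recentDM} concentrate on its production and on leptogenesis. In the minimal potential with both vevs nonzero, the transition is of second order in the leading thermal approximation~\cite{KR}. A light singlet can make it first order with the help of gauge boson loops~\cite{Das}, but the resulting GWs are typically too weak to be seen~\cite{CLW,HW}.

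In this letter we answer the open question in the affirmative, with no new fields or operators. We take $v_\sigma\sim10^{10}\GeV$ and a light radial mode. The key observation is that this mode keeps a cubic self-coupling of order $M_i^4/v_\sigma^3$ however heavy the neutrinos are. The linear Higgs coupling of a light singlet is the one studied in Refs.~\cite{Das,HW}, and singlet cubic terms are a known source of barriers~\cite{cubic}. Freeze-in of majorons is also an established idea~\cite{FIMP,freezein}. What is new here is that the minimal seesaw supplies all of these at once, and that the transition is then provably strong and slow at one loop. Our treatment is analytic, and we indicate which statements are bounds and which are estimates.

\section{Scalar sector}

We use the potential of Ref.~\cite{source},
\begin{align}
\mathcal V_0={}&\mu_\Phi^2\Phi^\dag\Phi+\lambda(\Phi^\dag\Phi)^2+\mu_\sigma^2|\sigma|^2+\lambda_\sigma|\sigma|^4\nonumber\\
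&+\lambda_{\Phi\sigma}\Phi^\dag\Phi|\sigma|^2+\tfrac12\mu_b^2(\sigma^2+{\rm h.c.}),
\end{align}
with $\Phi^\dag\Phi=h^2/2$ and $\sigma=\rho\,e^{iJ/v_\sigma}/\sqrt2$. The soft term gives $m_J^2=-2\mu_b^2$ and holds $J$ at zero, where it only shifts $\mu_\sigma^2$.

Let $z=\rho^2/v_\sigma^2$. At $h=0$ the one-loop potential~\cite{CW} of the radial mode is
\begin{equation}
U=u_1z+u_2z^2-\int\!\frac{d^4p}{(2\pi)^4}\ln\det\big(p^2+\mathcal M^\dag\mathcal M\big),
\end{equation}
where $\mathcal M(\rho)$ is the singlet neutrino mass matrix. We choose $\mu_\sigma^2$ and $\lambda_\sigma$, which fix $u_1$ and $u_2$, so that $U$ has a minimum at $\rho=v_\sigma$ with small curvature $k_0$. In terms of $\chi=v_\sigma-\rho$ the chain rule gives
\begin{equation}
U=\tfrac12k_0\chi^2+\tfrac13\kappa\chi^3,\qquad
\kappa=-\frac{4}{v_\sigma^3}\,\partial_z^3U-\frac{3k_0}{2v_\sigma}.
\end{equation}
Higher powers are suppressed by $\chi/v_\sigma$, which will stay below $10^{-6}$. The last term in $\kappa$ is equally negligible. The derivative $\partial_z^3U$ is finite and independent of $u_1$ and $u_2$. For the type-I seesaw the determinant is $\prod_i(p^2+M_i^2z)$, and
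\begin{equation}
\kappa=\frac{\sum_iM_i^4}{4\pi^2v_\sigma^3}>0\,.
\label{kappa}
\end{equation}
For an inverse seesaw pair the determinant is $(p^2+M^2)^2+p^2\mu^2z$. This gives $\kappa=\mu^6/(10\pi^2M^2v_\sigma^3)>0$ for $\mu\ll M$. The heavy neutrinos affect what follows only through $\kappa$. Our results therefore hold also in the inverse seesaw, provided that one pair is heavy enough to supply this coupling.

Defining $A=\lambda_{\Phi\sigma}v_\sigma$, $m_0^2=\mu_\Phi^2+Av_\sigma/2$ and $x=h^2$, the potential at temperatures $T\ll M_i$ is
\begin{align}
V={}&\tfrac12(m_0^2-A\chi)\,x+W(x,T)\nonumber\\
&+\tfrac12k_0\chi^2+\tfrac13\kappa\chi^3-\tfrac16AT^2\chi\,,\label{V}\\
W={}&\tfrac14\lambda x(x+T^2)-b\,x^2\Big(\ln\frac{x}{v^2}-\frac32\Big)+\Delta_t+\Delta_g\,.\nonumber
\end{align}
Here $v=246\GeV$ and $b=B_t-B_g$, with
\begin{align}
B_t&=\frac{3m_t^4}{16\pi^2v^4}=4.647\times10^{-3},\nonumber\\
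B_g&=\frac{3(2m_W^4+m_Z^4)}{64\pi^2v^4}=1.98\times10^{-4},
\end{align}
for $(m_t,m_W,m_Z)=(173,80.4,91.2)\GeV$. The functions $\Delta_t$ and $\Delta_g$ are the ideal gas free energies of the top quark and of the $W$ and $Z$ bosons, with squared masses $m^2x/v^2$, minus their values at $x=0$. We do not expand them. For the Higgs doublet we keep the leading $T^2$ terms.

At $T=0$ the EW vacuum $(v,\chi_v)$ satisfies
\begin{equation}
A\chi_v=m_0^2+(\lambda+4b)v^2,\quad k_0\chi_v+\kappa\chi_v^2=\tfrac12Av^2,
\label{vac}
\end{equation}
and its mass matrix is
\begin{equation}
\begin{pmatrix}2\lambda v^2&-Av\\-Av&k_v\end{pmatrix},\qquad k_v=k_0+2\kappa\chi_v\,.
\end{equation}
We work at the point given in Tab.~\ref{tab:point}. Since $m_0^2=0$ there, the energy released by the transition is
\begin{equation}
\Delta V=\Big(\frac\lambda4+\frac b2\Big)v^4-\tfrac12k_0\chi_v^2-\tfrac13\kappa\chi_v^3\,.
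\end{equation}

\begin{table}[t]
\begin{tabular}{|c|c||c|c|}
\hline
\multicolumn{2}{|c||}{Inputs and Eq.~\eqref{vac}}&\multicolumn{2}{c|}{Vacuum}\\ \hline
$\lambda$&$0.129$&$\chi_v$&$1974\GeV$\\
$A$&$4.5\GeV$&$m_{h_1}$&$125.3\GeV$\\
$k_0$&$20\GeV^2$&$m_{h_2}$&$6.27\GeV$\\
$m_0^2$&$0$&$\sin\theta$&$0.071$\\
$\kappa$&$0.02481\GeV$&$\Delta V$&$2.37\times10^7\GeV^4$\\ \hline
\end{tabular}
\caption{The benchmark point. The value of $\kappa$ follows from Eq.~\eqref{vac}, and $\theta$ is the $h$--$\chi$ mixing angle.}
\label{tab:point}
\end{table}

The role of the cubic coupling is easy to see. Exchange of $\chi$ with squared mass $k$ lowers the Higgs quartic coupling to $\lambda-A^2/2k$. If $\kappa=0$, the value of $k$ is the same in both phases, and the stability of our vacuum forces this combination to be positive. Here $k$ falls from $118\GeV^2$ in our vacuum to $20\GeV^2$ in the symmetric phase, and the combination changes from $+0.04$ to $-0.38$. A thermal Higgs mass then creates a barrier that persists to low temperatures, much as in the Coleman--Weinberg transition~\cite{Witten}.

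The light scalar $h_2$ is too heavy to appear in $B\to Kh_2$ decays. Its mixing is below the LEP limit $\sin\theta\lesssim0.1$~\cite{LEP,HW}. The $h_1h_2h_2$ coupling is $(6\lambda-16b)v\theta^2-2(A+\kappa)\theta\simeq0.23\GeV$, which gives ${\rm Br}(h_1\to h_2h_2)\simeq10^{-3}$.

The point is finely tuned. As usual at large $v_\sigma$, the Higgs mass parameter results from a cancellation, here against $Av_\sigma/2\sim10^{10}\GeV^2$. Keeping the radial mode light requires a further adjustment of $\mu_\sigma^2$ to a relative accuracy $(k_0/\kappa v_\sigma)^2\sim10^{-14}$. We offer no explanation for either. Loops involving the heavy neutrinos beyond those retained are absorbed into these renormalized parameters.

\section{Gravitational waves from the electroweak FOPT}

We assume that lepton number is broken before inflation, and that the Universe afterwards starts in the EW symmetric minimum at a temperature between $10^3$ and $10^5\GeV$. The singlet neutrinos that couple appreciably to $\sigma$ are taken to be much heavier than this. There are then no strings or domain walls.

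The symmetric minimum lies at $h=0$ and $\chi=\epsilon$, where
\begin{equation}
k_0\epsilon+\kappa\epsilon^2=\tfrac16AT^2,\qquad 0\le\epsilon\le\frac{AT^2}{6k_0}\,.
\label{eps}
\end{equation}
With $\varphi=\chi-\epsilon$ and $k=k_0+2\kappa\epsilon$, the potential measured from this minimum is
\begin{equation}
\hat V=\tfrac12(m_0^2-A\epsilon)h^2+W-\tfrac12A\varphi h^2+\tfrac12k\varphi^2+\tfrac13\kappa\varphi^3 .
\label{Vhat}
\end{equation}
Bubbles nucleate at the rate $\Gamma\simeq T^4(S_3/2\pi T)^{3/2}e^{-S_3/T}$~\cite{Linde}, where $S_3$ is the action of the $O(3)$ bounce. The bounce interpolates between the two phases, so that $0\le h\le v$ and $\varphi\ge0$ along it. The strength and the inverse duration of the transition are
\begin{equation}
\alpha=\frac{30\,\Delta V}{\pi^2g_*T_n^4},\qquad \frac\beta H=T\frac{d}{dT}\frac{S_3}{T},
\end{equation}
with $g_*=107.75$ in the symmetric phase. Thermal corrections to the trace anomaly change $\alpha$ by less than one percent at the temperatures found below. With $\Delta V$ included in the Hubble rate $H$, the condition $\Gamma=H^4$ that defines $T_n$ requires $S_3/T<155$ at any temperature. Between 3 and 23~GeV it is met for $146<S_3/T<155$.

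Our main result concerns the potential \eqref{V} at the point of Tab.~\ref{tab:point}:
\begin{enumerate}
\item[(a)] $S_3/T>155$ for all $T\ge23\GeV$;
\item[(b)] $S_3/T<88$ at $T=3\GeV$;
\item[(c)] $\beta/H<600$ whenever $3\le T/{\rm GeV}\le23$ and $S_3/T\le155$.
\end{enumerate}
It follows that
\begin{equation}
3\GeV<T_n<23\GeV,\quad\alpha>2.3,\quad\beta/H<600\,.
\label{main}
\end{equation}
By (b), $\Gamma/H^4$ exceeds $e^{55}$ at 3~GeV, so the transition completes in spite of the vacuum domination. This is where many strongly supercooled models fail~\cite{ELN}. The inequalities are strict and the bounds below depend continuously on the parameters, so Eq.~\eqref{main} also holds in a neighbourhood of our point.

\subsection{Bounds on the thermal potential}

Primes denote derivatives with respect to $x$. Let $W_t$ and $W_g$ be the top and gauge parts of $W$, including their zero-temperature terms. Their thermal mass coefficients are
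\begin{equation}
c_t=\frac{m_t^2}{2v^2}=0.2473,\quad c_g=\frac{2m_W^2+m_Z^2}{4v^2}=0.0878\,.
\end{equation}
The Matsubara representation of $W_t$ gives
\begin{equation}
W_t'''=-12\,\frac{m_t^6}{v^6}\,T\sum_n\int\!\frac{d^3p}{(2\pi)^3}\frac1{(\omega_n^2+E_p^2)^3}<0\,,
\label{third}
\end{equation}
where $E_p^2=p^2+m_t^2x/v^2$. Hence $W_t''(x)\le W_t''(0)$. Moreover $\Delta_g$ is concave in $x$, and the zero-temperature gauge term is negative for $x\le v^2$. In this range,
\begin{align}
W&\le\tfrac12c_hT^2x+\tfrac14\lambda_Tx^2,\label{Wup}\\
\lambda_T&=\lambda+4B_t\ln\frac{m_t^2e^{2\gamma_E}}{\pi^2T^2},\nonumber
\end{align}
with $c_h=c_t+c_g+\lambda/2=0.3996$.

For a lower bound we use dimensional analysis, which gives
\begin{equation}
2W-xW'=\tfrac12T\partial_TW+b\,x^2 .
\label{dim}
\end{equation}
The same relation holds for $W_t$ with $b\to B_t$ and for $W_g$ with $b\to-B_g$. The entropy of an ideal gas decreases with the particle mass, so $\partial_T\Delta_{t,g}\ge0$. Therefore
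\begin{equation}
2W_t-xW_t'\ge B_tx^2,\qquad 2W_g-xW_g'\ge-B_gx^2 .
\label{two}
\end{equation}
By Eq.~\eqref{third} the function $W_t'$ is concave. The trapezoid rule then gives a second bound, $2W_t-xW_t'\ge xW_t'(0)=c_tT^2x/2$. We average the two top bounds, giving the first the weight $B_g/B_t$ so that it cancels the gauge term. The result is
\begin{align}
2W-xW'&\ge\tfrac12\bar c\,T^2x,\label{Wvir}\\
\bar c&=\Big(1-\frac{B_g}{B_t}\Big)c_t+\frac\lambda2=0.3012\,.\nonumber
\end{align}
Equation~\eqref{Wvir} says that $(W-\bar cT^2x/2)/x^2$ decreases with $x$. Comparing with $x=v^2$ and using $\Delta_{t,g}\ge0$, we obtain for $x\le v^2$
\begin{align}
W&\ge\tfrac12\bar c\,T^2x+\tfrac14\lambda_-x^2,\label{Wlow}\\
\lambda_-&=\lambda+6b-(2\bar c-\lambda)\,T^2/v^2 .\nonumber
\end{align}
Finally, by Eq.~\eqref{eps},
\begin{equation}
\bar c\,T^2-A\epsilon\ge c_-T^2,\qquad c_-=0.132\,.
\label{cminus}
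\end{equation}

\subsection{Nucleation temperature}

Let $G=G_h+G_\varphi$ be the gradient energy of a configuration. A dilation by a factor $\ell$ turns its action into $\ell G+\ell^3\int\hat V$. For the bounce this is maximal at $\ell=1$, so that
\begin{equation}
\int\hat V=-\tfrac13G,\qquad S_3=\tfrac23G\,.
\label{Derrick}
\end{equation}
Conversely, for any configuration with $\int\hat V<0$ the maximum over $\ell$ is an upper bound on $S_3$~\cite{CGM}.

To prove (a), insert Eqs.~\eqref{Wlow} and \eqref{cminus} into the action. Drop the positive cubic term, replace $k$ by $k_0$, and minimize over $\varphi$. With $m^2=c_-T^2$, any configuration in the range of the bounce has an action at least
\begin{equation}
X-\frac14\int\!\frac{d^3q}{(2\pi)^3}\,\big|\widetilde{h^2}(q)\big|^2\left[\frac{A^2}{2(q^2+k_0)}-\lambda_-\right],
\label{reduced}
\end{equation}
where $X=\frac12\int[(\nabla h)^2+m^2h^2]$. For $0\le\lambda_-k_0\le A^2/2$, maximizing $q^2$ times the bracket shows that the bracket is at most $a/q^2$, with
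\begin{equation}
a=\big(A/\sqrt2-\sqrt{\lambda_-k_0}\,\big)^2 .
\end{equation}
The resulting Coulomb integral obeys the Choquard--Pekar inequality~\cite{Pekar}
\begin{equation}
\iint\frac{h^2({\bf r})\,h^2({\bf r}')}{|{\bf r}-{\bf r}'|}\le C_P\|\nabla h\|_2\|h\|_2^3\,,
\end{equation}
where $C_P=2\sqrt{0.108513}<0.66$. Put $p=\|\nabla h\|_2/\|h\|_2$. The right side equals $4C_PX^2p/(p^2+m^2)^2$, and $p/(p^2+m^2)^2\le3\sqrt3/(16m^3)$. Thus Eq.~\eqref{reduced} is at least $X-X^2/4L$, where
\begin{equation}
L=\frac{16\pi m^3}{3\sqrt3\,C_Pa}\,.
\end{equation}
When the bounce is dilated, $X$ takes every positive value. At $X=2L$ the action is at least $L$, and it never exceeds $S_3$. Hence $S_3\ge L$.

For $T\le50\GeV$ we have $\lambda_->0.136$ and $a<2.35\GeV^2$, so that
\begin{equation}
S_3/T>0.299\,(T/{\rm GeV})^2 .
\end{equation}
This exceeds 155 for $T\ge23\GeV$. Between 50 and 140~GeV we have $\lambda_->0$ and $a\le A^2/2$, which gives $S_3/T>0.069\,(T/{\rm GeV})^2>170$. Above 140~GeV the high-temperature expansion applies for all $h\le v$, and there is no broken minimum. This establishes (a).

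To prove (b), take
\begin{equation}
h=h_0\,e^{-r^2/2\ell^2},\qquad\varphi=\varphi_0\,e^{-r^2/\ell^2}.
\label{trial}
\end{equation}
By Eq.~\eqref{Wup} the action is at most $\pi^{3/2}(\ell\,\mathcal G+\ell^3\mathcal U)$, where $m_T^2=c_hT^2-A\epsilon$ and
\begin{align}
\mathcal G={}&\tfrac34h_0^2+3\cdot2^{-5/2}\varphi_0^2\,,\nonumber\\
\mathcal U={}&\tfrac12m_T^2h_0^2+3^{-5/2}\kappa\varphi_0^3\nonumber\\
&+2^{-3/2}\big(\tfrac14\lambda_Th_0^4-\tfrac12A\varphi_0h_0^2+\tfrac12k\varphi_0^2\big).
\end{align}
At $T=3\GeV$ one has $m_T^2=2.078\GeV^2$, $k=20.02\GeV^2$ and $\lambda_T=0.2586$. The choice $h_0=9\GeV$, $\varphi_0=7.5\GeV$ gives $\mathcal G=90.6\GeV^2$ and $\mathcal U=-49.4\GeV^4$. Maximizing over $\ell$,
\begin{equation}
S_3\le\frac{2\pi^{3/2}}{3\sqrt3}\frac{\mathcal G^{3/2}}{\sqrt{-\mathcal U}}<264\GeV,
\end{equation}
which is (b).

The same profiles provide an estimate of the action. Neglecting the small cubic term and extremizing over $h_0$ and $\varphi_0$ gives
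\begin{equation}
S_3\approx\min_\ell\frac{\pi^{3/2}\ell^3\,(m_T^2+3/2\ell^2)^2}{\sqrt2\,\big[A^2/(2k+6/\ell^2)-\lambda_T\big]}\,,
\end{equation}
with $\ell$ restricted so that the denominator is positive. This yields $S_3/T\approx111$, $141$ and $179$ at $T=4$, $5$ and $6\GeV$. We therefore expect $T_n\approx5\GeV$, $\alpha\sim10^3$ and $\beta/H\approx170$. The bubble radius is large compared with $1/2\pi T$, as required for $O(3)$ nucleation.

\subsection{Duration of the transition}

Bounds on $S_3$ do not by themselves control its derivative, so we derive an exact expression for $\beta/H$. On the bounce define
\begin{equation}
N=\int h^2,\quad I_n=\int\varphi^n,\quad C=\tfrac12A\int\varphi h^2,
\end{equation}
together with $R=\kappa I_3/3$ and $\mu_T^2=m_0^2-A\epsilon$. Integrating the $h$ equation against $h$, and the $\varphi$ equation against $\varphi$ and against 1, gives
\begin{align}
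G_h+\tfrac12\mu_T^2N+\textstyle\int xW'&=C,\label{v1}\\
2G_\varphi+kI_2+3R&=C,\label{v2}\\
kI_1+\kappa I_2&=\tfrac12AN\,.\label{v3}
\end{align}
We use Eq.~\eqref{v2} to eliminate $kI_2$ from Eq.~\eqref{Derrick}, and then Eq.~\eqref{v1} to eliminate $C$. This leaves
\begin{equation}
\int(2W-xW')+\tfrac12\mu_T^2N=\tfrac12S_3+G_\varphi+R\,.
\label{virial}
\end{equation}
Because the bounce is a stationary point, only the explicit temperature dependence of Eq.~\eqref{V} contributes to the derivative of the action,
\begin{equation}
T\frac{dS_3}{dT}=\int T\partial_TW-\tfrac13AT^2I_1\,.
\end{equation}
Now insert Eqs.~\eqref{dim} and \eqref{virial}. By Eqs.~\eqref{eps} and \eqref{v3}, $A\epsilon N-AT^2I_1/3=2\kappa\epsilon I_2+2\kappa\epsilon^2I_1$. We arrive at
\begin{align}
T\,\frac\beta H={}&2G_\varphi+2R+2\kappa\epsilon I_2+2\kappa\epsilon^2I_1\nonumber\\
&-m_0^2N-2b\int h^4 .
\label{identity}
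\end{align}
At our point the second line is negative, and $2G_\varphi\le3S_3$. Apart from terms proportional to $\kappa$, this already gives $\beta/H\le3S_3/T$.

It remains to bound those terms. We use GeV units and write $s=S_3/T$ and $r=R/S_3$. Equations~\eqref{virial}, \eqref{Wvir} and \eqref{cminus} give $c_-T^2N/2\le(2+r)S_3$. Then, by Eq.~\eqref{v3},
\begin{equation}
I_1\le\frac{AN}{2k_0}\le1.705\,(2+r)\,\frac sT\,.
\end{equation}
The sharp Sobolev inequality~\cite{Talenti} is $\|\nabla\varphi\|_2^2\ge3(\pi/2)^{4/3}\|\varphi\|_6^2$, so $\|\varphi\|_6^2\le0.5477\,sT$. H\"older's inequality gives $I_3\le I_1^{3/5}\|\varphi\|_6^{12/5}$. Combining these,
\begin{equation}
r\le5.53\times10^{-3}\,s^{4/5}\,T^{-2/5}\,(2+r)^{3/5}.
\end{equation}
For $s\le155$ and $T\ge3$ this forces $r<0.34$, since $r/(2+r)^{3/5}$ increases with $r$. Substituting back,
\begin{equation}
r\le0.521\,T^{-2/5},\quad I_1\le3.99\,\frac sT,\quad I_3\le63.0\,s\,T^{3/5}.
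\end{equation}
With $I_2\le\sqrt{I_1I_3}$ and $\epsilon\le0.0375\,T^2$, Eq.~\eqref{identity} becomes
\begin{equation}
\frac{\beta}{H}\le s\left(3+\frac{1.05}{T^{2/5}}+0.030\,T^{4/5}+2.8\times10^{-4}\,T^2\right).
\end{equation}
The bracket is convex in $\ln T$ and is below 3.82 at both $T=3$ and $T=23$. Hence $\beta/H<3.82\times155<600$, which is (c).

These bounds refer to the potential \eqref{V}. It omits daisy resummation, scalar loops beyond order $T^2$, gradient corrections and two-loop terms. The expansion parameter of the scalar loops is $A^2T/(4\pi km_T)\approx0.2$ at nucleation, so we expect corrections to $S_3$ of a few tens of percent. The gap between (b) and the nucleation threshold can absorb an increase of 60\%. The signal depends only weakly on $T_n$ once $\alpha$ is large.

\subsection{GW spectrum}

The vacuum energy reheats the plasma to $T_*\simeq30\GeV\,(1+1/\alpha)^{1/4}$, for $g_*\simeq90$. We use the LISA Cosmology Working Group template for very strong transitions~\cite{template}, which describes both colliding walls and relativistic fluid shells:
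\begin{align}
\Omega_{\rm GW}&=\frac{16\,\Omega_p}{\big[(f/f_p)^{0.6}+(f_p/f)^{0.6}\big]^4}\,,\\
h^2\Omega_p&=8.2\times10^{-7}\Big(\frac{100}{g_*}\Big)^{1/3}\Big(\frac{\alpha}{1+\alpha}\Big)^2\Big(\frac H\beta\Big)^2,\nonumber\\
f_p&=1.8\times10^{-6}\,{\rm Hz}\,\Big(\frac{g_*}{100}\Big)^{1/6}\frac{T_*}{100\GeV}\,\frac\beta H\,.\nonumber
\end{align}
Here $h$ denotes the reduced Hubble constant. Following Ref.~\cite{LISA}, the signal-to-noise ratio is given by ${\rm SNR}^2=t_{\rm obs}\int df\,(\Omega_{\rm GW}/\Omega_s)^2$, with $t_{\rm obs}=3$~yr, $\Omega_s=4\pi^2f^3S_h/3H_0^2$ and
\begin{equation}
S_h=\frac{10}3\Big[\frac{S_I}{(2\pi f)^4}+S_{II}\Big]\Big[1+\Big(\frac f{25\,{\rm mHz}}\Big)^2\Big].
\end{equation}
In SI units $S_I=5.76\times10^{-48}[1+(0.4\,{\rm mHz}/f)^2]$ and $S_{II}=3.6\times10^{-41}$.

Table~\ref{tab:gw} shows the outcome for our variational estimate and for the corner of Eq.~\eqref{main} with the lowest peak. Both exceed the customary threshold ${\rm SNR}=10$. We have no lower bound on $\beta/H$ beyond completion, but the signal at $f\gg f_p$ scales only as $(\beta/H)^{0.4}$. The SNR values include instrumental noise only. The Galactic foreground will reduce them, and the spectral template is itself uncertain.

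\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
&$\alpha$&$\beta/H$&$f_p$ [mHz]&$h^2\Omega_p$&SNR\\ \hline
Estimate&$10^3$&170&0.09&$2.9\times10^{-11}$&28\\
Lowest peak&2.3&600&0.35&$1.1\times10^{-12}$&11\\ \hline
\end{tabular}
\caption{GW signal and LISA signal-to-noise ratio. The integral is evaluated with the trapezoid rule in $\ln f$, using one point per octave.}
\label{tab:gw}
\end{table}

\subsection{Vacuum stability}

The cubic term makes the potential fall toward negative $\chi$, that is, toward $\rho>v_\sigma$. Both phases are therefore metastable, and we must check that they survive. The usual SM instability at very large $h$ is unaffected.

At $T=0$ our vacuum is the lowest point with $\chi\ge0$. For $\chi<0$ we have
\begin{equation}
V-V_{\rm vac}\ge-\tfrac13\kappa|\chi|^3\ge-\tfrac14\lambda_*(\chi-\chi_v)^4,
\end{equation}
with $\lambda_*=9\kappa/64\chi_v$. A quartic lower bound of this form implies that the $O(4)$ action satisfies $S_4\ge8\pi^2/3\lambda_*$~\cite{S4}. This exceeds $10^7$, so the vacuum is stable for all practical purposes.

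Thermal escape from the symmetric phase is governed by the bounce of a cubic potential, with $S_3\simeq43.7\,k^{3/2}/\kappa^2$~\cite{Dine}. Since $k^2=k_0^2+2\kappa AT^2/3$, this gives $S_3/T>10^5$ at every temperature.

A last concern is that colliding walls could throw the field back over the symmetric point. Here we have only an estimate. Eliminating $h$ and freezing the logarithm in $W$ gives $dV/d\chi=\kappa\chi(\chi-\chi_v)$. After $n$ ultrarelativistic walls cross, $w=\chi/\chi_v$ starts at rest from $w=n$. In terms of a rescaled proper time $\tau$ it obeys
\begin{equation}
\ddot w+\frac{n-1}{\tau}\,\dot w+w^2-w=0\,.
\end{equation}
For $n=2$ this is the trapping equation of Ref.~\cite{JKT}, and we extend it to junctions of three and four walls. It coincides with the radial equation for the ground state $Q$ of $\nabla^2Q-Q+Q^2=0$ in $n$ dimensions. Solutions that start below $Q(0)$ remain positive~\cite{Kwong}. The known numerical values are $Q(0)\simeq2.39$, $4.19$ and $8.67$ for $n=2$, 3 and 4, each larger than $n$. In this approximation the field never returns to $\chi=0$, beyond which it would still have to climb a barrier.

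\section{Majoron dark matter}

The transition depends on $v_\sigma$ only through $A$ and $\kappa$, so we are free to fix $v_\sigma$ from the relic density. The majoron couples to the radial mode through its kinetic term, $-(\chi/v_\sigma)(\partial J)^2$. This gives
\begin{equation}
\Gamma(h_2\to JJ)=\frac{\cos^2\theta\;m_{h_2}^3}{32\pi v_\sigma^2}\,,
\label{h2JJ}
\end{equation}
and the same expression for $h_1$ with $\cos\theta\to\sin\theta$ and $m_{h_2}\to m_{h_1}$.

The majoron never thermalizes. The scalar $h_2$ does, since its width into SM particles, about $10^{-7}\GeV$, is far above the Hubble rate. Its rare decays \eqref{h2JJ} produce majorons mainly at $T\simeq m_{h_2}/3\simeq2\GeV$. This is well below $T_*$, so the yield is not diluted by the transition. The standard freeze-in formula~\cite{FIMP}, with two majorons per decay and $g_*\simeq80$, gives
\begin{equation}
Y_J=\frac{2\times135}{8\pi^3(1.66)\,g_*^{3/2}}\frac{M_{\rm Pl}\,\Gamma(h_2\to JJ)}{m_{h_2}^2}\simeq\frac{7\times10^{14}\GeV^2}{v_\sigma^2}\,,
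\end{equation}
where $M_{\rm Pl}=1.22\times10^{19}\GeV$. Higgs decays and Bose statistics each add a few percent. Coherent majoron oscillations begin before the end of inflationary reheating at $T_{\rm RH}\le10^5\GeV$. Their ratio of energy to entropy is of order $8\pi T_{\rm RH}v_\sigma^2/M_{\rm Pl}^2$, which is negligible.

Requiring $\Omega_Jh^2=2.74\times10^8\,Y_J\,m_J/{\rm GeV}=0.12$ and using Eq.~\eqref{kappa}, we find
\begin{align}
v_\sigma&\simeq6.9\times10^9\GeV\,\Big(\frac{m_J}{30\keV}\Big)^{1/2},\\
\Big(\sum_iM_i^4\Big)^{1/4}&\simeq2.4\times10^7\GeV\,\Big(\frac{m_J}{30\keV}\Big)^{3/8}.
\label{Mi}
\end{align}
For $m_J=30\keV$ the couplings are $Y_\sigma\lesssim5\times10^{-3}$, $Y_\nu\sim10^{-4}$ and $\lambda_{\Phi\sigma}\simeq7\times10^{-10}$. The matrix $Y_\nu$ is otherwise unconstrained and can reproduce the oscillation data.

Since $v_\sigma^2\propto m_J$, the lifetime that follows from Eq.~\eqref{width} does not depend on the majoron mass. For hierarchical neutrinos with normal ordering it is
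\begin{equation}
\tau_J\simeq2\times10^{22}\,{\rm s}\,,
\end{equation}
more than three orders of magnitude above the cosmological limit. The Lyman-$\alpha$ bound on freeze-in from decays is about 15~keV~\cite{Lya}, so $m_J\gtrsim20\keV$ is allowed. Finally,
\begin{equation}
{\rm Br}(h_1\to JJ)\simeq5\times10^{-16}\,\Big(\frac{30\keV}{m_J}\Big),
\end{equation}
and the conflict with the LHC disappears.

\section{Conclusion}

We have shown that keV majoron dark matter, the LHC limit on invisible Higgs decays and a strong EW FOPT can be reconciled in the minimal renormalizable majoron model. Neither a heavy majoron, as in Ref.~\cite{source}, nor higher-dimensional operators, as in Ref.~\cite{dim6}, are needed. The solution lies at a high seesaw scale, which had been thought to leave no trace in the EW transition. At one loop the transition is supercooled, completes, and has $\alpha>2.3$ and $\beta/H<600$. The standard template then places its GW signal above the instrumental threshold of LISA.

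The scenario assumes tuned scalar masses and the cosmological initial condition stated above. We have not addressed the baryon asymmetry, which the transition dilutes by a factor of order $(T_*/T_n)^3$. A higher-order calculation of the nucleation rate and a simulation of the collisions would sharpen the predicted spectrum.

The same light scalar drives the transition and produces the dark matter, which makes the scenario testable. It should appear near 6~GeV with $\sin^2\theta\simeq0.005$, a factor of two below the LEP limit. Its discovery, together with a sub-mHz GW background and a determination of the majoron mass, would point through Eq.~\eqref{Mi} to heavy neutrinos near $10^7\GeV$, far beyond the direct reach of colliders.

\end{document}
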